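\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\title{Redshift-driven conversion of extragalactic neutrinos\\ with shortcuts in extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sterile neutrinos taking shortcuts in an extra dimension acquire altered dispersion relations (ADRs). A constant ADR potential has been thought to affect astrophysical flavor ratios only in a narrow resonance, with strong flavor suppression requiring slowly varying bulk geodesics. We show that the cosmological redshift alone turns a constant potential into a complete MSW-like conversion. For a source at redshift $z$ it covers the band $E_{\rm Res}/(1+z)<E<E_{\rm Res}$, and for an eV mass and $E_{\rm Res}=100$~TeV it persists down to $\sin^22\theta\sim10^{-17}$. We derive the multi-level transition probabilities for any smooth monotonic potential and any degree of adiabaticity, with an explicit error bound. For a pion source, tribimaximal mixing and one weakly mixed sterile state, the redshift yields every set of fluxes that any shortcut profile can yield. Two sterile states give the ratios $4:1:1$ and $0:1:1$, and short towers extend the suppression from 30~TeV to beyond 1~PeV.
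\end{abstract}

\section{Introduction}

With 11.4 years of data, IceCube has measured the flavor composition of cosmic neutrinos between 5~TeV and 10~PeV and found a best fit of $0.30:0.37:0.33$ \cite{IceCube}. This agrees with standard oscillations. The uncertainties remain sizable, however, and the fit assumes the same composition at all energies. New physics acting on part of the spectrum is therefore a natural target for future measurements.

One candidate is a sterile neutrino with an altered dispersion relation (ADR) caused by shortcuts in an extra dimension \cite{PPW,HMPW}. Aeikens, P\"as, Pakvasa and Sicking \cite{APPS} studied two limits of this scenario. For a constant potential they found a resonance of relative width $2\theta$, which is unobservable for small mixing $\theta$. For geodesics oscillating around the brane they found an MSW-like conversion that can produce the ratios $4:1:1$ and $0:1:1$. This second result was derived for pairs of levels in the adiabatic limit, and for an eV mass it needs a geodesic period far above $10^{15}\,{\rm eV}^{-1}$. Later studies mapped the flavor ratios allowed by sterile mixing \cite{Arguelles,ABW} and confronted them with data \cite{BL}. They use the same mixing matrix at the source and at the detector, so that for active sources a large effect needs large mixing at the observed energy.

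The idea that the slow cosmic expansion can make a level crossing adiabatic is not new. Closest to our work is that of Hung and P\"as \cite{HP}, who applied the two-level Landau--Zener formula to neutrino masses that vary with time. They obtained an essentially energy-independent conversion, with ratios such as $2:1:1$. Potentials generated by relic neutrinos were treated in \cite{LS,DMM}.

Here we show that with an ADR no varying mass, medium or geodesic is needed, since the redshift of the neutrino's own energy carries it through the resonance. We obtain the conversion probabilities in closed form, with a proven error bound, for both limits of \cite{APPS}. We then determine which flavor ratios can be reached.

\section{ADR in an expanding universe}

A shortcut parameter $\epsilon=\delta t/t\geq0$ adds the potential $-\epsilon E$ to the sterile state \cite{PPW}. The evolution equation is
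\begin{equation}
i\frac{d\psi}{dt}=\left[\frac{M^2}{2E(t)}-\epsilon E(t)\,P_s\right]\psi,
\qquad \frac{dE}{dt}=-HE,
\label{evol}
\end{equation}
where $M^2$ is the squared mass matrix and $P_s$ projects on $\nu_s$. We assume a homogeneous flat universe with $H_0=1.44\cdot10^{-33}$~eV and $\Omega_m=0.315$ \cite{Planck}, and define $\epsilon$ in its rest frame. Matter effects are neglected. The intergalactic potential, about $10^{-44}$~eV \cite{DMM}, is far below $H_0$.

We diagonalize the active block of $M^2$ and rephase its eigenvectors so that their couplings $g_i$ to $\nu_s$ are non-negative. States with $g_i=0$ decouple and are dropped. The bracket in \eqref{evol} then equals $h(\sigma)/2E$, with
\begin{equation}
h(\sigma)=\begin{pmatrix}
\sigma&g_1&\cdots&g_n\\
g_1&\mu_1&&\\
\vdots&&\ddots&\\
g_n&&&\mu_n
\end{pmatrix},
\qquad \sigma=m^2-2\epsilon E^2 .
\label{h}
\end{equation}
Here $m^2=(M^2)_{ss}$, $g_i>0$ and $\mu_1<\dots<\mu_n$. A 3+1 scenario has $n\leq3$, but we keep $n$ general. When $\sigma$ increases with time it can serve as the evolution variable:
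\begin{equation}
i\,v(\sigma)\,\frac{d\psi}{d\sigma}=h(\sigma)\psi,
\qquad v=2E\left|\frac{d\sigma}{dt}\right| .
\label{sweep}
\end{equation}
The sweep rate $v$ does not vanish for constant $\epsilon$, where it equals $8\epsilon E^3H$.

Let $\lambda_0<\dots<\lambda_n$ be the eigenvalues of $h$ and $|k(\sigma)\rangle$ its real eigenvectors. Let $V$ be the evolution operator from source to detector in this basis. As in \cite{APPS,ABW}, we take the oscillation phases acquired after production and before detection to be averaged out, so that
\begin{equation}
P_{\alpha\beta}=\sum_{j,k}|\langle\nu_\beta|j(\sigma_{\rm out})\rangle|^2\,|V_{jk}|^2\,|\langle k(\sigma_{\rm in})|\nu_\alpha\rangle|^2 .
\label{P}
\end{equation}
The usual averaged probability is the special case $\sigma_{\rm in}=\sigma_{\rm out}$, $|V_{jk}|^2=\delta_{jk}$.

\section{MSW-like conversion at arbitrary adiabaticity}

For constant $v$ and $-\infty<\sigma<\infty$, equation \eqref{sweep} was solved by Demkov and Osherov \cite{DO}. We use one of their results: a system starting in the basis state with diagonal entry $\mu_i$ ends in that state with probability
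\begin{equation}
\exp(-2\pi g_i^2/v).
\label{DO}
\end{equation}
Our sweep is finite and nonlinear, and its phases are so large that it cannot be linearized as a whole. Asymptotic proofs of the Landau--Zener formula for an isolated crossing are known \cite{Hagedorn,Joye}. What we need is an explicit bound for several crossings whose couplings may differ by many orders of magnitude.

Let $v$ be positive and continuously differentiable on $I=[\sigma_{\rm in},\sigma_{\rm out}]$, and let a prime denote $d/d\sigma$. Write $\delta=\min_i(\mu_{i+1}-\mu_i)$, with $\delta=\infty$ for $n=1$, and $g^2=\sum_ig_i^2$. Define
\begin{align}
\bar v&=\max_Iv+\int_I|v'|\,d\sigma, &
C_n&=2n^2+8n+\frac\pi2n^2(n+1),\nonumber\\
\kappa&=1+\frac{4g^2}{\delta^2}, &
\sigma_i&=\mu_i+\sum_{j\neq i}\frac{g_j^2}{\mu_j-\mu_i}.
\end{align}
In particular $C_1<13.2$, $C_3<98.6$ and $C_6<516$. If the crossing point $\sigma_i$ lies in $I$, let $T_i$ act on the levels $i-1$ and $i$ as
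\begin{equation}
T_i=\begin{pmatrix}1-p_i&p_i\\p_i&1-p_i\end{pmatrix},
\qquad p_i=e^{-\Gamma_i},\qquad \Gamma_i=\frac{2\pi g_i^2}{v(\sigma_i)},
\label{T}
\end{equation}
and as the identity on the other levels. Otherwise let $T_i$ be the identity. We prove two statements.

\begin{itemize}
\item[(i)] Whatever the level spacings, there is a diagonal unitary matrix $D$ such that, in operator norm,
\begin{equation}
\|V-D\|\leq\frac{C_n\bar v}{4\min_ig_i^2}.
\label{adiabatic}
\end{equation}

\item[(ii)] Choose $0<\Delta\leq\delta/2$ such that both ends of $I$ are at least $\kappa\Delta$ away from every $\sigma_i$. Let $n_c$ be the number of crossing points in $I$, and let $q$ be the maximum of $|(1/v)'|$ within $\kappa\Delta$ of them. Then, for all couplings and every $k$,
\begin{equation}
\frac12\sum_j\Big||V_{jk}|^2-(T_n\cdots T_1)_{jk}\Big|\leq\eta\equiv
\Big(n_c+\frac12\Big)\frac{C_n\bar v}{\Delta^2}+2n_c\,q\,\kappa^2\Delta^3 .
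\label{main}
\end{equation}
\end{itemize}
Replacing $|V_{jk}|^2$ by $(T_n\cdots T_1)_{jk}$ in \eqref{P} thus changes no probability by more than $\eta$.

We begin with the spectrum of $h$. An eigenvector is proportional to $(1,\,g_i/(\lambda-\mu_i))$, and its eigenvalue solves
\begin{equation}
\sigma=F(\lambda)\equiv\lambda+\sum_i\frac{g_i^2}{\mu_i-\lambda}.
\label{secular}
\end{equation}
Since $F$ increases between its poles, $\lambda_0<\mu_1<\lambda_1<\dots<\mu_n<\lambda_n$. The first component $u_k>0$ of $|k\rangle$ satisfies
\begin{equation}
u_k^{-2}=1+\sum_i\frac{g_i^2}{(\lambda_k-\mu_i)^2},\qquad \lambda_k'=u_k^2,\qquad \sum_ku_k^2=1 .
\label{u}
\end{equation}
In the eigenbasis, equation \eqref{sweep} becomes
\begin{equation}
V'=(K+A)V,\qquad K=-\frac iv\,{\rm diag}(\lambda_k),\qquad A_{jk}=\frac{u_ju_k}{\lambda_j-\lambda_k},\quad A_{kk}=0 .
\end{equation}
We need three properties of $A_{jk}$ and of $\rho_{jk}\equiv u_ju_k/(\lambda_j-\lambda_k)^2$. For $j<k$, pick any $i$ with $j<i\leq k$ and set $d_-=\mu_i-\lambda_j>0$ and $d_+=\lambda_k-\mu_i>0$.

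First, \eqref{u} gives $u_ju_k\leq1/2$, $u_j\leq d_-/g_i$ and $u_k\leq d_+/g_i$. Therefore
\begin{equation}
\rho_{jk}\leq\frac1{2(\lambda_k-\lambda_j)^2},\qquad
\rho_{jk}\leq\frac{d_-d_+}{g_i^2(d_-+d_+)^2}\leq\frac1{4g_i^2}.
\label{rho}
\end{equation}

Second, the ratio $r=d_+/d_-$ obeys $r'/r=u_k^2/d_++u_j^2/d_-\geq2u_ju_k/\sqrt{d_+d_-}$. It follows that
\begin{equation}
|A_{jk}|\leq\frac{r'}{2\sqrt r\,(1+r)}=(\arctan\sqrt r\,)',\qquad
\int|A_{jk}|\,d\sigma\leq\frac\pi2 .
\label{rotation}
\end{equation}

Third, for all but finitely many $c>0$, the equations $\rho_{jk}(\sigma)=c$ with $j<k$ have at most $2n(n+2)$ solutions in total. To see this, put $\Pi(x)=\prod_i(\mu_i-x)$ and $N=\Pi^2\,dF/dx$, a polynomial of degree $2n$. At a solution, $(x,y)=(\lambda_j,\lambda_k)$ lies on both curves
\begin{align}
&\Pi(x)\Pi(y)\Big[1+\sum_i\frac{g_i^2}{(\mu_i-x)(\mu_i-y)}\Big]=0,\nonumber\\
&c^2(x-y)^4N(x)N(y)=\Pi(x)^2\,\Pi(y)^2 .
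\end{align}
The first expresses $F(x)=F(y)$ and has bidegree $(n,n)$. The second has bidegree $(2n+4,2n+4)$. If a component of the first curve belonged to the second for two values of $c$, both sides of the second equation would vanish on it. It would then be a line $x=\mu_i$ or $y=\mu_i$, which is impossible because $N(\mu_i)\neq0$. Apart from finitely many $c$, B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ thus allows at most $2n(2n+4)$ common points. Each solution gives two of them, $(x,y)$ and $(y,x)$, and different solutions give different points. This proves the count.

The total variation of a continuous function equals the integral over $c$ of the number of times it takes the value $c$ (Banach's indicatrix formula). If each $\rho_{jk}$ is restricted to intervals on which it is at most $\rho_*$, we conclude that
\begin{equation}
\sum_{j<k}{\rm Var}\,\rho_{jk}\leq2n(n+2)\,\rho_* .
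\label{variation}
\end{equation}

We now compare $V$ with a simpler evolution. Let $J_1,\dots,J_n$ be open intervals, possibly empty, which we call windows. Define $\tilde A$ by keeping $A_{i-1,i}$ and $A_{i,i-1}$ on $J_i$ and dropping everything else, and let $\tilde V'=(K+\tilde A)\tilde V$ with $\tilde V(\sigma_{\rm in})=1$. Suppose that $\rho_{jk}\leq\rho_*$ wherever $A_{jk}$ is dropped. Set $Y_{jk}=-iv\rho_{jk}$ there and $Y_{jk}=0$ elsewhere. Then $[Y,K]=A-\tilde A$, and hence
\begin{equation}
(\tilde V^\dagger V)'=\tilde V^\dagger(A-\tilde A)V
=(\tilde V^\dagger YV)'-\tilde V^\dagger\big(Y'+YA-\tilde AY\big)V ,
\end{equation}
where $Y'$ includes the jumps at the window edges. This is the integration by parts familiar from the adiabatic theorem \cite{Kato}. We integrate over $I$ and use $\|Y\|\leq n\bar v\rho_*$. The end points contribute at most $2n\bar v\rho_*$. By \eqref{rotation}, the terms with $A$ and $\tilde A$ contribute at most $\frac\pi2n^2(n+1)\bar v\rho_*$. By \eqref{variation}, and since there are at most $2n$ jumps, the term with $Y'$ contributes at most
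\begin{equation}
\big[2n(n+2)+2n\big]\rho_*\max v+\frac{n(n+1)}2\rho_*\int|v'|\,d\sigma\leq(2n^2+6n)\,\bar v\rho_* .
\end{equation}
Adding the three contributions gives
\begin{equation}
\|V-\tilde V\|\leq C_n\,\bar v\,\rho_* .
\label{compare}
\end{equation}
With all windows empty, $\tilde V$ is diagonal, and the second bound in \eqref{rho} proves (i).

For (ii) we choose
\begin{equation}
J_i=\{\sigma:\ \lambda_{i-1}>\mu_i-\Delta\ \text{ and }\ \lambda_i<\mu_i+\Delta\}.
\end{equation}
These are intervals because the eigenvalues increase with $\sigma$. Every dropped pair of levels is separated by at least $\Delta$, so we may take $\rho_*=1/(2\Delta^2)$.

To locate the windows, write $F_i=F-g_i^2/(\mu_i-\lambda)$. Then $F_i(\mu_i)=\sigma_i$, and $1\leq dF_i/d\lambda\leq\kappa$ for $|\lambda-\mu_i|\leq\delta/2$. On $J_i$, equation \eqref{secular} gives
\begin{equation}
\sigma_i-\kappa\Delta<F_i(\lambda_{i-1})<\sigma<F_i(\lambda_i)<\sigma_i+\kappa\Delta .
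\label{window}
\end{equation}
Thus $J_i$ lies inside $I$ if $\sigma_i$ does, and outside $I$ otherwise. Moreover $J_i$ precedes $J_{i+1}$, since $\lambda_i<\mu_i+\Delta$ on the first and $\lambda_i>\mu_{i+1}-\Delta\geq\mu_i+\Delta$ on the second.

The non-empty windows form runs of consecutive indices. Each run is ordered, and different runs act on disjoint sets of levels. Up to diagonal phases between the factors, we therefore have $\tilde V=R_n\cdots R_1$, where $R_i$ is a $2\times2$ unitary matrix on the levels $i-1$ and $i$. Call the modulus of its off-diagonal entries $r_i$. A path through this product can pass between the levels $i-1$ and $i$ only in $R_i$, and its initial and final levels decide whether it does. Each entry of $\tilde V$ thus comes from at most one path, and there is no interference. Hence $|\tilde V_{jk}|^2$ equals $(T_n\cdots T_1)_{jk}$ with $p_i$ replaced by $r_i^2$.

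It remains to determine $r_i$ for $\sigma_i\in I$. Let $r_i^0$ be its value when $v$ is replaced by the constant $v(\sigma_i)$. After an overall phase is removed, the two $2\times2$ generators differ in norm by
\begin{equation}
\frac{\lambda_i-\lambda_{i-1}}2\left|\frac1{v(\sigma)}-\frac1{v(\sigma_i)}\right|\leq\Delta\,q\,|\sigma-\sigma_i| .
\end{equation}
Integration over \eqref{window} yields $|r_i-r_i^0|\leq q\kappa^2\Delta^3$.

Next we apply \eqref{compare} with the constant rate $v(\sigma_i)$ on $[-S,S]$ and let $S\to\infty$. The basis state with entry $\mu_i$ is level $i$ at $\sigma=-\infty$ and level $i-1$ at $\sigma=+\infty$. By \eqref{DO}, $|V_{i-1,i}|$ tends to $\sqrt{p_i}$, while $|\tilde V_{i-1,i}|=r_i^0$. Therefore $|r_i^0-\sqrt{p_i}|\leq C_nv(\sigma_i)/(2\Delta^2)$, and
\begin{equation}
|r_i^2-p_i|\leq2|r_i-\sqrt{p_i}|\leq2q\kappa^2\Delta^3+\frac{C_n\bar v}{\Delta^2}.
\label{each}
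\end{equation}
Stochastic matrices do not increase the distance used on the left of \eqref{main}. Replacing the $r_i^2$ by the $p_i$ one at a time thus costs at most $n_c$ times \eqref{each}. By the Cauchy--Schwarz inequality, replacing $V$ by $\tilde V$ costs at most $\|V-\tilde V\|\leq C_n\bar v/(2\Delta^2)$. This proves (ii).

The same estimates hold for rows in place of columns. Since $h$ is real and symmetric, reversing the sweep transposes $V$. Both statements therefore also hold for decreasing $\sigma$, with $T_1\cdots T_n$ in place of $T_n\cdots T_1$.

\section{Constant ADR potential}

For constant $\epsilon$ and $m^2\gg\mu_i,g$, the sterile level meets the active ones near $E_{\rm Res}=m/\sqrt{2\epsilon}$. A neutrino from redshift $z$ has passed this energy on its way if it is observed with
\begin{equation}
\frac{E_{\rm Res}}{1+z}<E<E_{\rm Res}.
\label{band}
\end{equation}
The crossing occurs at $1+z_{\rm Res}=E_{\rm Res}/E$, where $v=4m^2E_{\rm Res}H(z_{\rm Res})$. In terms of the small mixing angles $\theta_i=g_i/m^2$, equation \eqref{T} gives
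\begin{equation}
\Gamma_i=\frac{\pi\theta_i^2m^2}{2E_{\rm Res}H(z_{\rm Res})}
\simeq2.7\cdot10^{18}\,\sin^22\theta_i\;\frac{m^2}{{\rm eV}^2}\;\frac{100\,{\rm TeV}}{E_{\rm Res}}\;\frac{H_0}{H(z_{\rm Res})}.
\label{Gamma}
\end{equation}
For $m=1$~eV, $E_{\rm Res}=100$~TeV and $z\leq1$, a mixing of $\sin^22\theta_i=10^{-17}$ already gives $\Gamma_i\geq15$. The resonance is drawn out into a trough, much as the Lyman-$\alpha$ line is in the Gunn--Peterson effect \cite{GP}.

We evaluate the error bounds in two regimes.
\begin{itemize}
\item The two-level benchmarks of \cite{APPS} have $E_{\rm Res}=300$~TeV and $(\delta m^2,\sin^22\theta)=(1\,{\rm eV}^2,\,0.12)$ or $(1\,{\rm keV}^2,\,10^{-7})$. Here $2g=\delta m^2\sin2\theta$. For $z\leq5$ and $E<E_{\rm Res}$ one has $\bar v\leq2\max v<6.3\cdot10^{-15}\,{\rm eV}^2\,\delta m^2$. By \eqref{adiabatic}, both cases are adiabatic to better than $10^{-12}$.

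\item For arbitrary $\Gamma_i$, take $m=1$~eV, $E_{\rm Res}=100$~TeV, $z\leq1$, $\mu_i\leq0.01\,{\rm eV}^2$ and $g\leq\delta/10$, with $\delta=7.5\cdot10^{-5}\,{\rm eV}^2$. On the part of the path with $|\sigma|\leq0.02\,{\rm eV}^2$, the inequality $d\ln v/d\ln E\leq9/2$ implies $\bar v\leq1.2\,v_*$ and $q\leq2.5/(m^2v_*)$. Here $v_*\leq1.04\cdot10^{-18}\,{\rm eV}^4$ is the rate at a crossing. The choice $\Delta=100\sqrt{v_*}$ gives $\eta<0.008$ for $n=1$ and $\eta<0.06$ for $n=3$. It excludes only emitted or observed energies within a relative distance $10^{-7}$ of a crossing. The rest of the path adds less than $10^{-5}$, by \eqref{compare} with $\Delta=\delta/2$.
\end{itemize}

A measure of the gain is the conversion probability integrated over $\ln E$. Without redshift, the averaged probability $\frac12\sin^22\tilde\theta$ of \cite{APPS} is a Lorentzian of height $1/2$ and half width $\theta$, so its integral is $\pi\theta/2$ for small $\theta$. With redshift and $\Gamma\gg1$ the integral is $\ln(1+z)$, independently of $\theta$. For the keV benchmark and $z=1$ this is $0.69$ instead of $2.5\cdot10^{-4}$.

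To obtain flavor ratios we assume weak mixing, $g\ll\delta$. Outside energy intervals of relative width of order $g/m^2$ at the edges of \eqref{band}, the eigenstates at source and detector are then $\nu_s$ and the ordinary mass eigenstates. Let $f_i$ be the emitted fractions of the latter, labeled by increasing mass. Inside the band, $T_3T_2T_1$ acting on $(0,f_1,f_2,f_3)$ gives the detected fractions
\begin{align}
\hat f_1&=p_1f_1,\nonumber\\
\hat f_2&=p_2f_2+(1-p_2)(1-p_1)f_1,\label{fractions}\\
\hat f_3&=p_3f_3+(1-p_3)\big[(1-p_2)f_2+p_2(1-p_1)f_1\big].\nonumber
\end{align}
The flavor fluxes are $\Phi_\alpha\propto\sum_i|U_{\alpha i}|^2\hat f_i$, with the columns of the mixing matrix $U$ in the same order.

If all three crossings are adiabatic, $(f_1,f_2,f_3)$ becomes $(0,f_1,f_2)$. The sterile level hands each population to the next heavier state and leaves the lightest state empty. The outcome then depends on the mass ordering, but not on the values of the couplings. Table~\ref{tab} lists the results for tribimaximal mixing, as adopted in \cite{APPS}. It also shows the case of two sterile states, each coupled to one mass eigenstate, for which the problem splits exactly into blocks with $n=1$.

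\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
scenario & pion & damped muon & neutron\\\hline\hline
no crossing & 1:1:1:0 & 4:7:7:0 & 5:2:2:0\\\hline
one $\nu_s$, normal ordering & 2:5:5:6 & 1:4:4:9 & 4:7:7:0\\
one $\nu_s$, inverted ordering & 2:1:1:2 & 14:5:5:12 & 2:2:2:3\\\hline
partners of $\nu_2$ and $\nu_3$ & 4:1:1:12 & 4:1:1:30 & 4:1:1:3\\
partners of $\nu_1$ and $\nu_2$ & 0:1:1:4 & 0:1:1:2 & 0:0:0:1
\end{tabular}
\caption{Ratios $\Phi_e:\Phi_\mu:\Phi_\tau:\Phi_s$ for constant $\epsilon$ after all crossings have been passed adiabatically. The three sources emit $1:2:0$, $0:1:0$ and $1:0:0$. In the last two rows the mass eigenstates carry their conventional labels.}
\label{tab}
\end{table}

For a pion source, no other shortcut profile can do better. With tribimaximal mixing such a source has $f_i=1/3$. The deficits $D_i=1-3\hat f_i$ following from \eqref{fractions} are
\begin{equation}
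D_1=1-p_1,\qquad D_2=p_1(1-p_2),\qquad D_3=p_1p_2(1-p_3).
\label{deficits}
\end{equation}
Their sum $1-p_1p_2p_3$ depends on the mixing only through $\sum_i\theta_i^2$.

Now allow an arbitrary $\epsilon(t)$, monotonic or not, keeping \eqref{P} and weak mixing at both ends. Unitarity makes $|V_{jk}|^2$ doubly stochastic, so no final level, including the sterile one, holds more than $1/3$ of the flux. Every profile therefore obeys
\begin{equation}
D_i\geq0,\qquad D_1+D_2+D_3\leq1 .
\label{simplex}
\end{equation}
Conversely, any point of \eqref{simplex} with $\sum_iD_i<1$ results from \eqref{deficits} by choosing the three angles so that
\begin{equation}
p_1=1-D_1,\qquad p_1p_2=1-D_1-D_2,\qquad p_1p_2p_3=1-D_1-D_2-D_3 .
\end{equation}
The remaining face is approached exponentially in the $\Gamma_i$. Up to the error $\eta$, a constant potential thus fills the whole region allowed by unitarity at any given energy in the band.

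In this region the $\nu_e$ share of the active flux lies between $1/6$ and $1/2$, so one sterile state can give neither $4:1:1$ nor $0:1:1$. Two sterile states give every mixture $(x_1,x_2,x_3)$ of mass eigenstates: leave the state with the largest $x_i$ uncoupled, and give the other two a partner each, with $p_j=x_j/x_i$. This covers the full triangle of incoherent mixtures discussed in \cite{BBW}.

For the diffuse flux, let $W(z)$ be the fraction of the unconverted flux $\Phi^0_{\rm tot}(E)$ that originates beyond redshift $z$. All neutrinos observed at $E$ that cross the resonance do so at the same $z_{\rm Res}$, and so share the same $p_i$. For $E<E_{\rm Res}$ this gives
\begin{equation}
\frac{\Phi_\alpha(E)}{\Phi^0_{\rm tot}(E)}=\sum_i|U_{\alpha i}|^2\left[f_i+W\!\left(\frac{E_{\rm Res}}E-1\right)(\hat f_i-f_i)\right],
\end{equation}
while the flux above $E_{\rm Res}$ is unchanged. The sum over sources therefore preserves a sharp edge at $E_{\rm Res}$, just below which the effect has its full strength. For $\Gamma_i\gg1$ the recovery at lower energies traces the redshift distribution of the sources.

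The suppression extends over a wider range if a mass eigenstate couples to several sterile states, as expected for bulk fermions \cite{DS,DP}. Let these have masses $m_k$, small mixings $\theta_k$ and a common $\epsilon$. After adding $2\epsilon E^2$ times the identity, the matrix again has the form \eqref{h}. The active state is now the swept level, $\mu_k=m_k^2$, and $\sigma$ decreases with time. The neutrino stays active only if it jumps at every crossing, so
\begin{equation}
P_{\rm surv}=\exp\Big[-\sum_{E<E_k<(1+z)E}\frac{\pi\theta_k^2m_k^2}{2E_kH(z_k)}\Big],
\qquad E_k=\frac{m_k}{\sqrt{2\epsilon}},
\label{tower}
\end{equation}
with $1+z_k=E_k/E$. This holds up to the error \eqref{main} and the small mixing at the two ends. The analogous product for matter resonances in the Sun was used in \cite{DS}.

As an example, give $\nu_2$ and $\nu_3$ six partners each, with a common small angle $\theta$ and $E_k=2^{k-1}\cdot60$~TeV. For $1<z\leq5$, every neutrino observed between 30~TeV and 1.2~PeV has crossed at least one $E_k$. Along the path $E(t)\leq120E_1$, so $\bar v\leq10^{-11}\,{\rm eV}^2\,m_1^2$, where $m_1$ is the lightest sterile mass. The right side of \eqref{adiabatic} is then below $10^{-3}$ whenever $m_1^2\sin^22\theta>10^{-5}\,{\rm eV}^2$. A constant potential thus gives $4:1:1$ over the entire energy range considered in \cite{APPS}, at the price of more sterile states.

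\section{Oscillating geodesics}

In the second limit of \cite{APPS} the shortcut parameter is periodic, with
\begin{equation}
\epsilon(x)=1-\frac1{\sqrt{1+k_w^2\,x(l-x)}},\qquad0\leq x<l,
\end{equation}
where $k_w$ is the warp factor and $l$ the period \cite{HMPW}. We distinguish long and short periods.

First, let the travel distance be less than $l/2$, and neglect the redshift as in \cite{APPS}. Then $\sigma$ decreases monotonically, with $v=4E^3\,d\epsilon/dx$, and section~3 applies. For one active state the jump probability is, within the error \eqref{main},
\begin{equation}
p=\exp\left(-\frac{\pi}{2\gamma_{\rm res}}\right),\qquad
\gamma_{\rm res}=\frac{4E^3}{(\delta m^2)^2\sin^22\theta}\left.\frac{d\epsilon}{dx}\right|_{\rm res},
\end{equation}
and \eqref{P} takes Parke's form \cite{Parke}. At small mixing, the 75\% conversion demanded in \cite{APPS} needs only $\gamma_{\rm res}<\pi/(2\ln4)\simeq1.13$, rather than $\gamma_{\rm res}\ll1$.

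For three active states the transition matrix is $T_1T_2T_3$. In the adiabatic limit it maps $(f_1,f_2,f_3)$ to $(f_2,f_3,0)$. The geodesic thus empties the heaviest state, whereas the redshift empties the lightest. For a pion source and normal ordering the two mechanisms give $2:1:1$ and $2:5:5$, respectively, so a flavor measurement can tell them apart.

Second, let the period be microscopic, restore the redshift, and denote the mean of $\epsilon$ by $\bar\epsilon$. Define
\begin{equation}
\varphi(t)=\int_0^tE\,(\epsilon-\bar\epsilon)\,dt' .
\end{equation}
Since $\epsilon\geq0$, the integral of $\epsilon-\bar\epsilon$ over any interval is at most $\bar\epsilon l$ in modulus. As $E(t)$ decreases, the second mean value theorem gives $|\varphi|\leq\bar\epsilon\,l\,E(0)$.

The state $e^{-i\varphi P_s}\psi$ has the same flavor probabilities as $\psi$. It obeys \eqref{evol} with $\bar\epsilon$ in place of $\epsilon$ and with $e^{-i\varphi P_s}M^2e^{i\varphi P_s}$ in place of $M^2$. This matrix differs from $M^2$ by at most $g|\varphi|$ in norm. After a travel time $t$, the moduli of the flavor amplitudes therefore differ from those for the constant potential $\bar\epsilon$ by at most
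\begin{equation}
\int_0^t\frac{g|\varphi|}{2E}\,dt'\leq\frac12(1+z)\,\bar\epsilon\,g\,l\,t .
\end{equation}
Take $m=1$~eV, $E_{\rm Res}=100$~TeV, $\theta=10^{-8}$ and $z\leq1$, so that $\bar\epsilon=5\cdot10^{-29}$ and $\Gamma\gtrsim600$. The bound is then below $10^{-3}$ for $l\leq1\,{\rm eV}^{-1}\simeq0.2\,\mu$m. Complete conversion in the band \eqref{band} thus occurs for periods at least fifteen orders of magnitude shorter than those required in \cite{APPS} at the same mass.

\section{Conclusion}

We have shown that the cosmic expansion changes the signature of sterile neutrino shortcuts. A constant ADR potential converts neutrinos across a band of logarithmic width $\ln(1+z)$, which does not shrink with the mixing angle as long as the exponent \eqref{Gamma} is large. The flavor ratios previously tied to slowly varying geodesics arise without them, at mixings far below laboratory reach. The transition probabilities follow in closed form for any degree of adiabaticity, with the error bound \eqref{main}. For a pion source with tribimaximal mixing and one weakly mixed sterile state, they exhaust what unitarity permits.

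These results assume a homogeneous universe, averaged oscillation phases and the effective potential in \eqref{evol}. We have not computed the conversion for geodesics with many periods of macroscopic length, and we have not fitted data. The natural next step is a joint search for an edge in the diffuse spectrum and a change of flavor composition at the same energy.

\end{document}
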